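\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qf}[1]{\langle #1 \rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Indecomposable indefinite lattices over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

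\begin{abstract}
We show that the largest rank of an indecomposable indefinite quadratic lattice over the integers of a number field is the solution of a finite zero-sum problem. This gives its exact value for all fields in which $2$ has a single prime divisor or splits completely, and its value up to a factor of three for every number field.
\end{abstract}

\maketitle

\section{Introduction}

A classification of quadratic lattices usually begins by splitting them into orthogonal summands of small rank. Over the integers of a $p$-adic field, summands of rank at most two suffice. Over the integers of a number field $K$ the local splittings need not fit together, and there are indecomposable definite $\Z$-lattices of every rank.

Indefinite lattices behave differently, because strong approximation ties them closely to their completions. One is thus led to ask for the largest rank $s(K)$ of an indecomposable indefinite lattice over the integers of $K$.

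G.~L.~Watson \cite{Watson} settled the case $K=\Q$, where $s(\Q)=11$. L.~Gerstein \cite{Ger69,Ger73} took up the question for global fields. He proved that $s(K)$ is always finite and that no bound holds for all number fields at once. He also treated hermitian lattices \cite{Ger70}. Finer splitting results for $\Z$-lattices of restricted discriminant are due to D.~G.~James \cite{James}. As far as we know, $s(K)$ has not been determined for any number field other than $\Q$.

In this note we attach an explicit integer $\sigma(F)$ to every dyadic local field $F$, see Eq.~\eqref{eq:sigma}. Our main result, Theorem~\ref{main}, says that $s(K)=\sigma(K_\fp)$ if $\fp$ is the only dyadic prime of $K$. For arbitrary $K$ it places $s(K)$ between $\sigma$ and $3\sigma-2$, where $\sigma$ is the largest of the numbers $\sigma(K_\fp)$. So $s(K)$ grows linearly with the largest local degree at $2$, whatever the degree, discriminant and class number of $K$ may be. We also show that $s(K)=13$ if $K\ne\Q$ and $2$ splits completely. In particular, a quadratic field has $s(K)=13$ if $2$ splits and $s(K)=10$ otherwise. For the remaining fields with several dyadic primes we obtain a finite procedure that computes $s(K)$, but no closed formula.

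The proofs translate the question into one about zero-sum sequences in quotients of the local Grothendieck--Witt groups, where a theorem of J.~E.~Olson \cite{Olson} applies. Section 3 solves the local problems and Section 4 combines them.

\section{Quadratic spaces and lattices}

We follow O'Meara's book \cite{OM}, except for the normalization of the Hasse invariant. A quadratic space $(V,\Phi)$ is a finite dimensional vector space with a regular symmetric bilinear form. The space with diagonal Gram matrix $\mathrm{diag}(a_1,\dots,a_r)$ is written $\qf{a_1,\dots,a_r}$. Determinants of spaces are taken modulo squares. A nonzero lattice is \emph{indecomposable} if it is not the orthogonal sum of two nonzero sublattices. All summands in this note are orthogonal summands.

Over a completion of a number field, let $(a,b)$ be the Hilbert symbol and put $\eps(\qf{a_1,\dots,a_r})=\prod_{i<j}(a_i,a_j)$. Then
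\begin{equation}\label{eq:hasse}
\eps(U\perp W)=\eps(U)\,\eps(W)\,(\det U,\det W).
\end{equation}
Every lattice over the integers of a $p$-adic field is an orthogonal sum of modular lattices of rank at most two. The ranks and scales of its Jordan components are invariants \cite[\S91C]{OM}. If $p$ is odd, a unimodular lattice of determinant $d$ has a Gram matrix $\mathrm{diag}(1,\dots,1,d)$, see \cite[92:1]{OM}.

Let $K$ be a number field with ring of integers $\fo$. Suppose that $d\in K^*$ and that for each place $v$ we are given a space $U_v$ over $K_v$ of dimension $r$ and determinant $d$. By \cite[72:1]{OM}, these are the completions of a space over $K$ if and only if almost all $\eps(U_v)$ equal $1$ and
\begin{equation}\label{eq:product}
\prod_v\eps(U_v)=1.
\end{equation}
An $\fo$-lattice $L$ is \emph{indefinite} if $V=KL$ is isotropic at some archimedean place. By the theorem of Eichler and Kneser, the spinor genus of an indefinite lattice of rank at least three is a single isometry class \cite[104:5]{OM}. The following way of using this fact goes back to Watson and Gerstein.

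\begin{proposition}\label{glue}
Let $L$ be an indefinite $\fo$-lattice of rank $n\ge5$ and let $U$ be a space over $K$ with $0<\dim U<n$. Suppose that $V=KL$ represents $U$ at all archimedean places, and that $U_\fp$ is isometric to the span of a summand of $L_\fp$ for every prime $\fp$. Then $L$ is decomposable.
\end{proposition}

\begin{proof}
By the Hasse--Minkowski theorem we may write $V=U\perp W$. Choose lattices $X$ and $Y$ spanning $U$ and $W$. For almost all $\fp$ we have $X_\fp\perp Y_\fp=L_\fp$. By Witt cancellation we can change $X$ and $Y$ at the remaining primes so that $X_\fp\perp Y_\fp\cong L_\fp$ for all $\fp$. The situation is now symmetric in $X$ and $Y$, so we may assume that $\dim W\ge3$.

Every local lattice is preserved by some reflection \cite[91:4]{OM}. Hence there are $g_\fp\in\SO(V_\fp)$, almost all trivial, with $g_\fp(X_\fp\perp Y_\fp)=L_\fp$. The spinor norm on $\SO(W_\fp)$ is onto \cite[91:6]{OM}. So we find $h_\fp\in\SO(W_\fp)\subseteq\SO(V_\fp)$, almost all trivial, with the same spinor norms as the $g_\fp$. Let $Y'$ be the lattice with completions $h_\fp Y_\fp$. The maps $g_\fp h_\fp^{-1}$ show that $L$ lies in the spinor genus of $X\perp Y'$. Thus $L\cong X\perp Y'$.
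\end{proof}

\section{Summands of lattices over local fields}

In this section $F$ is a finite extension of $\Q_p$. Let $\fm$ be the maximal ideal of its valuation ring and let $\pi$ be a prime element. Fix a unit $\Delta$ such that $F(\sqrt\Delta)$ is the unramified quadratic extension, with $\Delta\equiv1\pmod 4$ if $p=2$. Then $(\Delta,a)=(-1)^{\ord a}$ for all $a\in F^*$.

A \emph{block} is a space spanned by an indecomposable lattice. Blocks of dimension one and two are called \emph{lines} and \emph{planes}.

\begin{lemma}\label{blocks}
The blocks are the spaces of dimension one and, if $p=2$, the binary spaces $W$ with $-\det W\in(1+\fm^2)F^{*2}$.
\end{lemma}

\begin{proof}
An indecomposable lattice of rank greater than one is binary and modular. After scaling the form it is unimodular. A binary unimodular lattice is indecomposable if and only if it represents no unit. This means that $p=2$ and that it has a Gram matrix $\left(\begin{smallmatrix}a&1\\1&a'\end{smallmatrix}\right)$ with $a,a'\in\fm$. The elements $1-aa'$ exhaust $1+\fm^2$, and binary spaces of equal determinant differ only by scaling.
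\end{proof}

Let $B=(W_1,\dots,W_l)$ be a sequence of blocks. Its dimension is $\sum_i\dim W_i$. A \emph{subsum} of $B$ is the orthogonal sum of a subsequence. We set
\[
P(B)=\{(\dim U,\eps(U))\mid U\ne0 \text{ a subsum of } B,\ \dim U\text{ even},\ \det U=1\}.
\]
If $B$ comes from a splitting of a lattice, then each subsum is spanned by a summand. For suitable lattices nothing else occurs.

\begin{lemma}\label{rigid}
For every sequence $B=(W_1,\dots,W_l)$ of blocks there is a lattice $M$ spanning $W_1\perp\dots\perp W_l$ such that the span of each summand of $M$ is isometric to a subsum of $B$.
\end{lemma}

\begin{proof}
Choose indecomposable lattices $M_i$ spanning $W_i$. After multiplying them by powers of $\pi$, their scales $\fs_i$ satisfy $\fs_{i+1}\subseteq4\fm\fs_i$. Put $M=M_1\perp\dots\perp M_l$ and suppose $M=X\perp Y$. Jordan splittings of $X$ and $Y$ combine to a Jordan splitting of $M$. Its components $M_i'=X_i\perp Y_i$ are $\fs_i$-modular and have the same ranks as the $M_i$. It suffices to show that $M_i'\cong M_i$, since then $X_i$ is $0$ or $M_i'$.

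Let $x,y\in M_i'$ have components $x_j,y_j\in M_j$. If $j>i$, then $\Phi(x_j,y_j)\in\fs_j\subseteq4\fm\fs_i$. If $j<i$, then $\Phi(x,M)\subseteq\fs_i$ gives $x_j\in\fs_i\fs_j^{-1}M_j$, and likewise for $y_j$. So $\Phi(x_j,y_j)\in\fs_i^2\fs_j^{-1}\subseteq4\fm\fs_i$ in this case too.

Let $S'$ be the Gram matrix of a basis of $M_i'$ and let $S$ be that of its projection to $M_i$. We have shown that $S\equiv S'\pmod{4\fm\fs_i}$. Comparing determinants, we see that the projection is a basis of $M_i$. Moreover $S'=S(1+4Z)$, where $Z$ has entries in $\fm$ and $Z^tS=SZ$. The binomial series $R=(1+4Z)^{1/2}$ has integer coefficients. It converges to a matrix $R\equiv1\pmod\fm$ with $R^tSR=SR^2=S'$.
\end{proof}

\begin{lemma}\label{odd}
Suppose $p$ is odd and let $B$ be a sequence of blocks of dimension $n\ge10$. Then one of the following holds.
\begin{enumerate}
\item[(a)] There is a sign $\alpha$ such that $(r,\alpha^{r/2})\in P(B)$ for all even $r$ with $2\le r\le n-2$.
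\item[(b)] Both $(r,1)$ and $(r,-1)$ lie in $P(B)$ for all even $r$ with $4\le r\le n-4$.
\end{enumerate}
In either case $(r,1)\in P(B)$ whenever $4\mid r$ and $4\le r\le n-4$.
\end{lemma}

\begin{proof}
Since $F$ has four square classes, $B$ consists of $t$ pairs $\qf{a,a}$ and $n-2t\le4$ mutually non-isometric lines. If $n-2t=4$, the sum $Q$ of these four lines has determinant $1$. By Eq.~\eqref{eq:hasse}, $\eps$ is multiplicative on sums of pairs and $Q$.

Suppose $\eps$ takes both values on the pairs. For $1\le j<t$ it then takes both values on sums of $j$ pairs. This gives (b), except for $r=2t=n-4$. In that case use $Q$ together with $t-2\ge1$ pairs.

Suppose $\eps$ has the same value $\alpha$ on all pairs. If $n-2t\le3$, the sums of pairs give (a). Otherwise the sums of pairs, with and without $Q$, give (a) if $\eps(Q)=1$ and (b) if $\eps(Q)=-1$.
\end{proof}

For the rest of this section let $p=2$. Let $e$, $f$ and $N=ef$ be the ramification index, the residue degree and the degree of $F/\Q_2$. Put $\mu=0$ if $-1$ and all elements of $1+\fm^2$ are sums of two squares in $F$, and $\mu=1$ otherwise. Define
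\begin{equation}\label{eq:sigma}
\sigma(F)=\begin{cases}N+8+2\mu&\text{if }e=1,\\ 2N-f+7+2\mu&\text{if }e>1.\end{cases}
\end{equation}
If $e=1$, then $(-1,-1)=(-1)^N$ shows that $\mu=1$ exactly when $N$ is odd. In all cases $\sigma(F)\ge10$ and $N+8\le\sigma(F)\le2N+9$.

The group $G=F^*/F^{*2}$ has dimension $N+2$ over $\F_2$, and the classes of units form a hyperplane. By Lemma~\ref{blocks}, the determinants of planes generate the same subgroup $G_2$ of $G$ as $-1$ and $1+\fm^2$. Let $b=\dim G_2$. If $e=1$, then $-1,\Delta$ is a basis of $G_2$, so $b=2$. If $e>1$, then $-1\in1+\fm^2$ and the unit classes modulo $G_2$ form a group isomorphic to $\fm/\fm^2$, so $b=N+1-f$. Setting
\[ m=b+1+\mu\quad\text{and}\quad c=N+3-b, \]
we obtain
\begin{equation}\label{eq:mc}
\sigma(F)=N+b+6+2\mu=2m+c+1 .
\end{equation}
Note that $m\ge3$ and $c\ge2$, and that $c=2$ only for $F=\Q_2$.

The number $m$ has a combinatorial meaning. A sequence in an abelian group is \emph{zero-sum free} if no nonempty subsequence has sum zero. For a finite abelian $2$-group $H\cong\bigoplus_i\Z/n_i\Z$ put $d(H)=\sum_i(n_i-1)$.

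\begin{lemma}[Olson]\label{olson}
The augmentation ideal $I$ of $\F_2[H]$ satisfies $I^{d(H)+1}=0$. A zero-sum free sequence in $H$ has at most $d(H)$ terms.
\end{lemma}

\begin{proof}
We recall the argument of \cite{Olson}. The first claim holds because $\F_2[H]\cong\F_2[y_1,y_2,\dots]/(y_1^{n_1},y_2^{n_2},\dots)$. Write $X^h$ for the basis element belonging to $h\in H$. If $h_1,\dots,h_l$ is zero-sum free, then $X^0$ has coefficient $1$ in $\prod_i(1+X^{h_i})\in I^l$.
\end{proof}

Make $\Z\times G\times\{\pm1\}$ into an abelian group by
\[ (r,d,\eps)+(r',d',\eps')=(r+r',\,dd',\,\eps\eps'(d,d')). \]
Given a sign $\alpha$, let $A$ be its quotient by the subgroup generated by $(2,1,\alpha)$. The \emph{class} of a space $U$ is the image of $(\dim U,\det U,\eps(U))$ in $A$. Classes are additive by Eq.~\eqref{eq:hasse}. The class of $U$ vanishes if and only if $r=\dim U$ is even, $\det U=1$ and $\eps(U)=\alpha^{r/2}$.

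Let $z=(0,1,-1)\in A$. In $A$ we have $2\cdot(r,d,\eps)=(0,1,\alpha^r(d,-1))$, so $2A\subseteq\{0,z\}$. Let $A_2\subseteq A$ consist of the elements with $r$ even and $d\in G_2$. The planes $\qf{1,-\Delta}$ and $\qf{\pi,-\pi\Delta}$ have classes differing by $z$. Hence the classes of planes generate $A_2$. The quotient $A/A_2\cong\F_2\times G/G_2$ has dimension $c$ and is spanned by classes of lines. The groups $A$ and $A_2$ have orders $2^{N+4}$ and $2^{b+1}$, and $2A_2\ne0$ exactly when $\mu=1$. Therefore
\begin{equation}\label{eq:dav}
d(A_2)=m\quad\text{and}\quad d(A)\le N+5\le m+c+1 .
\end{equation}

\begin{proposition}\label{upper}
Let $B$ be a sequence of blocks of dimension $n>\sigma(F)$.
\begin{enumerate}
\item For each sign $\alpha$ there is some $r\le n-2$ with $(r,\alpha^{r/2})\in P(B)$.
\item There is some $(r,\eps)\in P(B)$ with $4\le r\le n-4$.
\end{enumerate}
\end{proposition}

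\begin{proof}
Let $B$ consist of $k$ planes and $u$ lines, so that $n=2k+u\ge11$.

(1) Assume the contrary. Then every subsequence of dimension at most $n-2$ is zero-sum free in $A$. We apply Lemma~\ref{olson} and Eq.~\eqref{eq:dav}.
If $u\le1$, deleting a plane gives $k-1\le m$, so $n\le2m+3$.
If $k=0$, deleting two lines gives $n\le m+c+3$.
If $1\le k<m$, deleting a plane gives $k+u\le m+c+2$, so $n\le2m+c+1$.
Each of these contradicts Eq.~\eqref{eq:mc}.

Thus $u\ge2$ and $k\ge m$. The planes then form a zero-sum free sequence in $A_2$, so $k=m$. Appending any $x\in A_2$ to this sequence creates a zero sum involving $x$. Hence $-x$ is the class of a possibly empty sum of planes of $B$. It follows that no nonempty set of at most $u-2$ lines has its sum in $A_2$.

On the other hand $u=n-2m\ge c+2\ge4$. So the linear relations among the lines in $A/A_2$ contain a space of dimension two. Each line occurs in at most two of its three nonzero elements. One of these therefore involves at most $\lfloor2u/3\rfloor\le u-2$ lines, a contradiction.

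(2) Identify subsequences of $B$ with words in $\F_2^{k+u}$, and call the dimension of the subsum the weight of the word. The words of even weight and determinant $1$ form a subspace $C$. Those consisting of planes only form a subspace $C_2\subseteq C$. We have $\dim C\ge k+u-(N+3)$ and $\dim C_2\ge k-b$, whence
\begin{equation}\label{eq:code}
n\le N+b+3+\dim C+\dim C_2 .
\end{equation}
Assume the claim fails. Then each word of $C$ is \emph{short}, of weight at most $2$, or \emph{long}, of weight at least $n-3\ge8$. The sum of two short words or of two long words has weight at most $6$, so it is short. The short words thus form a subspace $C'$ of codimension at most one in $C$, and no two nonzero short words are disjoint. Consequently either $C'$ is spanned by a single plane, or its nonzero words are pairs of lines and $\dim C'\le2$.

If $C_2\subseteq C'$, both cases give $\dim C+\dim C_2\le3$. Then $n\le N+b+6\le\sigma(F)$ by Eq.~\eqref{eq:code}. Otherwise choose a long word in $C_2$ of least weight. If it had more than $b+1$ planes, it would be the disjoint union of two nonzero words of $C_2$. One of them would have weight at least $4$ and so be long, against minimality. Hence $n-3\le2(b+1)$. As $b\le N+1$, we again reach the contradiction $n\le N+b+6$.
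\end{proof}

\begin{proposition}\label{lower}
There is a sequence $B$ of blocks of dimension $\sigma(F)$ such that $(r,1)\notin P(B)$ for all $r\le\sigma(F)-2$.
\end{proposition}

\begin{proof}
Take $\alpha=1$. We first choose $m$ planes whose classes are zero-sum free. If $\mu=0$, then $A_2$ is elementary abelian and we take a basis consisting of classes of planes. If $\mu=1$, take planes $W_1,\dots,W_b$ whose determinants form a basis of $G_2$, with $(\det W_1,-1)=-1$. The sequence $W_1,W_1,W_1,W_2,\dots,W_b$ will do, since its only nonzero subsum of determinant $1$ is $W_1\perp W_1$, which has class $z$.

Let $x\in A_2$ be the class of the sum of all $m$ planes and let $d\in G_2$ be its determinant. No proper subsequence has sum $x$, because its complement would have sum zero. It thus suffices to find $c+1$ lines with just one nontrivial relation in $A/A_2$, such that this relation involves at least $c$ lines and their sum has class $-x$. Indeed, a nonzero subsum of class zero must then contain these lines and all planes. Its dimension is at least $2m+c=\sigma(F)-1$.

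Since $\pi\notin G_2$, there is a basis of $A/A_2$ given by lines $\qf{a_1},\dots,\qf{a_c}$ with $a_1=1$ and $a_2=\pi$. Let $t\in\{c,c+1\}$ be even and add the line $\qf{a_0}$ with $a_0=d\,a_1\cdots a_{t-1}$. The only relation is then given by $\qf{a_0,\dots,a_{t-1}}$, whose class is $-x$ or $-x+z$.

If $c\ge3$, the relation involves $\qf{1,\pi}$. Replacing these two lines by $\qf{\Delta,\Delta\pi}$ changes its class by $z$ and changes nothing in $A/A_2$. So the class $-x$ can be achieved.

If $c=2$, then $F=\Q_2$ and we take $W_1=\qf{1,-1}$ and $W_2=\qf{1,3}$. Eq.~\eqref{eq:hasse} gives $x=(8,-3,1)$. As $(-3,-3)=1$, the space $\qf{a_0,a_1}=\qf{-3,1}$ has class $-x$.
\end{proof}

To handle several dyadic primes at once, we need subsums of a dimension that is fixed in advance.

\begin{proposition}\label{fixed}
Let $q>\sigma(F)$ be a power of $2$ and let $B$ be a sequence of blocks of dimension $n\ge\sigma(F)+q-1$. Then $(q,1)\in P(B)$.
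\end{proposition}

\begin{proof}
After deleting blocks we may assume in addition that $n\le\sigma(F)+q<2q$. Take $\alpha=1$ and set $H=A\times\Z/q\Z$ and $H_2=A_2\times2\Z/q\Z$. Then $H/H_2\cong\F_2^{c+1}$ and $d(H_2)=m+q/2-1$. Let $J$ be the ideal of $\F_2[H]$ generated by all $1+X^h$ with $h\in H_2$. Lemma~\ref{olson} gives $J^{m+q/2}=0$. The augmentation ideal $I$ of $\F_2[H]$ is generated by $J$ and $c+1$ elements whose squares lie in $J$. Hence for each $u$ there is an integer $j\ge\max\{0,(u-c-1)/2\}$ with $I^u\subseteq J^j$.

Let $B$ consist of $k$ planes and $u$ lines. Let $h_i\in H$ be given by the class and the dimension of the $i$-th block. Then $\prod_i(1+X^{h_i})\in J^kI^u\subseteq J^{k+j}$ and
\[ k+j\ge(n-c-1)/2\ge m+(q-1)/2 . \]
As $k+j$ is an integer, the product vanishes. So some nonzero subsum has class zero and dimension divisible by $q$. This dimension equals $q$ because $n<2q$.
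\end{proof}

\section{Indecomposable lattices over number fields}

We return to a number field $K$ with ring of integers $\fo$.

\begin{definition}
Let $T$ be a finite set of primes of $\fo$ containing all dyadic ones. For $\fp\in T$ let $B_\fp$ be a sequence of blocks over $K_\fp$ of dimension $n$. An integer $r<n$ is admissible if there are $(r,\eps_\fp)\in P(B_\fp)$ with $\prod_{\fp\in T}\eps_\fp=1$. If no integer is admissible, the family $(B_\fp)_{\fp\in T}$ is called an obstruction of dimension $n$.
\end{definition}

We write a sequence of lines as the list of their determinants. At a non-dyadic prime, all elements of $P(B)$ have sign $1$ if $B$ is one of
\[ (\Delta,\dots,\Delta),\qquad(1,\dots,1,\Delta,\pi),\qquad(1,\dots,1,D), \]
where $D$ is arbitrary. Adding a prime with such a sequence to an obstruction therefore gives an obstruction again.

\begin{theorem}\label{criterion}
Let $n\ge5$. An indecomposable indefinite $\fo$-lattice of rank $n$ exists if and only if there is an obstruction of dimension $n$.
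\end{theorem}

\begin{proof}
Let $L$ be such a lattice and $V=KL$. Let $T_0$ consist of the dyadic primes and those at which $L$ is not unimodular. For $\fp\in T_0$, let $B_\fp$ come from a splitting of $L_\fp$ into indecomposable lattices.

If $K$ has a real place, then $-1$ is a non-square at infinitely many primes. So we can assign distinct primes $\fq_v\notin T_0$ with this property to the real places $v$. If $V_v$ has signature $(n-k,k)$, let $B_{\fq_v}$ consist of $n-k$ lines $\qf1$ and $k$ lines $\qf\pi$. Since $(\pi,\pi)=-1$, replacing $\pi$ by $-1$ turns a subsum of determinant $1$ into a subspace of $V_v$ with the same dimension, determinant and Hasse invariant.

Suppose $r$ is admissible for the resulting family. We obtain spaces $U_v$ of dimension $r$ and determinant $1$ at the primes in $T_0$ and at the real places, with $\prod\eps(U_v)=1$. At all other places, including the $\fq_v$, let $U_v=\qf{1,\dots,1}$. Eq.~\eqref{eq:product} holds, so these are the completions of a space $U$ over $K$. It satisfies the assumptions of Proposition~\ref{glue}, which is impossible. Hence the family is an obstruction.

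Conversely, let $(B_\fp)_{\fp\in T}$ be an obstruction and let $V_\fp$ be the sum of all blocks of $B_\fp$. We enlarge $T$ in several steps. First add a prime $\fq$ with the sequence $(\Delta,\dots,\Delta)$. If now $\prod_{\fp\in T}\eps(V_\fp)=-1$, add a prime with the sequence $(1,\dots,1,\Delta,\pi)$, which changes this product to $1$. By weak approximation there is some $D\in K^*$ that is negative at all real places and represents $\det V_\fp$ for all $\fp\in T$. By Eq.~\eqref{eq:product}, there is a space $V$ over $K$ with the given completions at $T$ and with $V_v\cong\qf{1,\dots,1,D}$ at every other place. It is isotropic at all archimedean places.

All further primes are added with the sequence $(1,\dots,1,D)$. We first add those at which $D$ is not a unit. With the present $T$, the group
\[ \Sigma=\{d\in K^*/K^{*2}\mid \ord_\fp d\text{ is even for all }\fp\notin T\} \]
is finite. For each $d\in\Sigma\setminus\{1,D\}$, Chebotarev's theorem yields a prime outside $T$ at which $D$ is a square and $d$ is not. We add these primes as well and call them auxiliary.

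Let $L$ be a lattice spanning $V$ that is as in Lemma~\ref{rigid} at all primes in $T$ and unimodular elsewhere. Suppose $L=X\perp Y$ with $X,Y\ne0$, and put $U=KX$. Then $\det U$ is a square at the auxiliary primes and has even order outside $T$. Hence $\det U\in\Sigma$, and then $\det U\in\{1,D\}$. After exchanging $X$ and $Y$ we may assume that $\det U=1$. The prime $\fq$ shows that $r=\dim U$ is even. Thus $(r,\eps(U_\fp))\in P(B_\fp)$ for all $\fp\in T$.

At primes outside $T$ the lattice $X$ is unimodular, so $\eps(U_\fp)=1$. At a real place, $U_v$ has positive determinant and lies in a space of signature $(n-1,1)$. So it is positive definite and $\eps(U_v)=1$. Now Eq.~\eqref{eq:product} shows that $r$ is admissible, a contradiction.
\end{proof}

Together with the local results, this criterion yields the main theorem.

\begin{theorem}\label{main}
Let $\sigma$ be the maximum of $\sigma(K_\fp)$ over the dyadic primes $\fp$ of $K$, and let $q$ be the least power of $2$ greater than $\sigma$. Then
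\[ \sigma\le s(K)\le\sigma+q-2\le3\sigma-2 . \]
If $K$ has only one dyadic prime, then $s(K)=\sigma$.
\end{theorem}

\begin{proof}
We use Theorem~\ref{criterion} throughout. At one prime with $\sigma(K_\fp)=\sigma$, take the sequence from Proposition~\ref{lower}. At the other dyadic primes take $(1,\dots,1)$. At one non-dyadic prime take $(1,\dots,1,\Delta,\pi)$, which rules out $r=\sigma-1$. This is an obstruction of dimension $\sigma$, so $s(K)\ge\sigma$.

For any family of dimension $n\ge\sigma+q-1$, the integer $q$ is admissible by Proposition~\ref{fixed} and Lemma~\ref{odd}. Since $q\le2\sigma$, the upper bounds follow.

Finally, let $\fp$ be the only dyadic prime and consider a family of dimension $n>\sigma$. Suppose all its non-dyadic members satisfy Lemma~\ref{odd}(a), and let $\alpha$ be the product of their signs. Then Proposition~\ref{upper}(1), applied to $B_\fp$, gives an admissible $r$. Otherwise some member satisfies Lemma~\ref{odd}(b). Take $r$ from Proposition~\ref{upper}(2). It occurs with some sign at every prime of the family and with both signs at one of them. So it is admissible.
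\end{proof}

For $K=\Q$ we have $N=\mu=1$ and recover Watson's value $s(\Q)=11$.

\begin{corollary}
The number $s(K)$ depends only on the algebra $K\otimes\Q_2$ and on whether $-1$ is a square in $K$. It can be computed from these data by a finite search.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, only finitely many $n\ge10$ have to be tested. For given $n$, each local field admits finitely many sequences of blocks up to isometry. At a non-dyadic prime, the possible sets $P(B)$ depend only on whether $-1$ is a local square. There are always infinitely many primes where it is a square. There are infinitely many where it is not, unless $-1\in K^{*2}$, in which case there are none.

The non-dyadic members of a family enter only through the product of their sets under the operation
\[ P*P'=\{(r,\eps\eps')\mid(r,\eps)\in P,\ (r,\eps')\in P'\}. \]
All such products are subsets of $\{1,\dots,n\}\times\{\pm1\}$. They can be listed by multiplying until no new set appears.
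\end{proof}

When all dyadic completions equal $\Q_2$, the search can be done by hand.

\begin{theorem}\label{split}
If $K\ne\Q$ and $2$ splits completely in $K$, then $s(K)=13$.
\end{theorem}

\begin{proof}
Over $\Q_2$ the planes are $\mathbb H=\qf{1,-1}$ and the two binary spaces of determinant $3$. Let $B_1$ consist of six copies of $\mathbb H$ and one line. Then
\[ P(B_1)=\{(4,-1),(8,1),(12,-1)\}. \]
The only relation among the square classes $-1,3,2,10$ is that their product is $1$. Choose the plane $W$ of determinant $3$ such that $\eps(\mathbb H\perp W\perp\qf{2,10})=-1$. Let $B_2$ consist of $\mathbb H$, $W$, $\qf2$, $\qf{10}$ and seven lines $\qf1$. Then
\[ P(B_2)=\{(2,1),(4,1),(6,1),(6,-1),(8,-1),(10,-1),(12,-1)\}. \]
Place $B_1$ and $B_2$ at two dyadic primes and $(1,\dots,1)$ at the others. Place $(1,\dots,1,\Delta,\pi)$ at a non-dyadic prime to rule out $r=12$. This is an obstruction of dimension $13$.

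For the upper bound, we claim that every sequence over $\Q_2$ of dimension at least $10$ has a subsum of dimension $4$ and determinant $1$. Assume not. Then its planes have distinct determinants, so there are at most two. Among the lines at most one square class is repeated, and it occurs at most three times. Different pairs of distinct classes of lines have different products. As there are only seven nontrivial square classes, at most four classes occur, so there are at most six lines. The dimension now forces two planes and four classes. One of the six products of pairs is then $-1$ or $3$, and this pair together with a plane proves the claim.

In a family of dimension $n\ge14$, each dyadic member thus has two disjoint subsums of dimension $4$ and determinant $1$. If their Hasse invariants differ at some prime, then $4$ is admissible by Lemma~\ref{odd}. Otherwise $(8,1)\in P(B_\fp)$ for all dyadic $\fp$, and $8$ is admissible by the same lemma.
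\end{proof}

\begin{corollary}
Let $K=\Q(\sqrt d)$ for a squarefree integer $d\ne1$. Then $s(K)=13$ if $d\equiv1\pmod8$, and $s(K)=10$ otherwise.
\end{corollary}

\begin{proof}
The first case is Theorem~\ref{split}. Otherwise $K$ has one dyadic completion $F$, and Eq.~\eqref{eq:sigma} gives $\sigma(F)=10+2\mu$. If $F/\Q_2$ is unramified, then $\mu=0$ because $N$ is even. If it is ramified, then $-1\in1+\fm^2$, and each $x\in1+\fm^2$ has the form $1+2y$ with $y$ integral. As $\Tr y$ is even, $\Nr x=1+2\Tr y+4\Nr y\equiv1\pmod4$. Hence $(x,-1)_F=(\Nr x,-1)_{\Q_2}=1$ and again $\mu=0$.
\end{proof}

\begin{example}
For $k\ge2$, the cyclotomic field $K=\Q(\zeta_{2^k})$ has one dyadic prime, with $N=2^{k-1}$, $f=1$ and $\mu=0$. Thus $s(K)=2^k+6$.

With two dyadic primes, $s(K)$ can exceed $\sigma$ by a constant factor. Let $K$ have exactly two such primes, both unramified of degree $N\ge4$. Then $\sigma\le N+10$. Put $k=\lfloor N/4\rfloor$ and $n=N+2+k$. At the first prime take $k$ lines $\qf1$ and $N+2$ lines whose determinants form a basis of $G$. Every subsum of determinant $1$ has dimension at most $k$. At the second prime take $n$ lines such that any $k$ of their determinants are independent in $G$. As in the Gilbert--Varshamov bound for binary codes, these can be chosen one at a time, because
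\[ \sum_{i\le k}\binom ni\le\sum_{i\le n/5}\binom ni\le2^{0.73n}<2^{N+2}. \]
Here every nonzero subsum of determinant $1$ has dimension greater than $k$. The two sequences form an obstruction, and so $s(K)>5N/4$.
\end{example}

\begin{thebibliography}{9}

\bibitem{Ger69}
L.~J. Gerstein.
\newblock Splitting quadratic forms over integers of global fields.
\newblock {\em Amer. J. Math.}, 91:106--134, 1969.

\bibitem{Ger70}
L.~J. Gerstein.
\newblock Integral decomposition of hermitian forms.
\newblock {\em Amer. J. Math.}, 92:398--418, 1970.

\bibitem{Ger73}
L.~J. Gerstein.
\newblock Orthogonal splitting and class numbers of quadratic forms.
\newblock {\em J. Number Theory}, 5:332--338, 1973.

\bibitem{James}
D.~G. James.
\newblock Quadratic forms with cube-free discriminant.
\newblock {\em Proc. Amer. Math. Soc.}, 110:45--52, 1990.

\bibitem{Olson}
J.~E. Olson.
\newblock A combinatorial problem on finite abelian groups, I.
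\newblock {\em J. Number Theory}, 1:8--10, 1969.

\bibitem{OM}
O.~T. O'Meara.
\newblock {\em Introduction to Quadratic Forms}.
\newblock Springer, 1973.

\bibitem{Watson}
G.~L. Watson.
\newblock {\em Integral Quadratic Forms}.
\newblock Cambridge University Press, 1960.

\end{thebibliography}

\end{document}
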